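\documentclass[11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathscr E}
\newcommand{\F}{\mathscr F}
\newcommand{\X}{\mathscr X}
\newcommand{\TT}{\mathscr T}
\newcommand{\Alg}{\mathscr A}
\newcommand{\MM}{\mathbb M}
\newcommand{\M}{\operatorname{M}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ent}{\operatorname{ent}}
\newcommand{\osc}{\operatorname{osc}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathsf 1}

\begin{document}
\title{Ergodic Theory of Kusuoka Measures on Sierpi\'nski Carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}
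\maketitle

\begin{abstract}\noindent
{\bf Abstract.}
We construct the Kusuoka measure on every generalized Sierpi\'nski carpet, in every dimension. Here the harmonic functions form an infinite dimensional space, and the restriction maps are not known explicitly. Our main result is a Perron--Frobenius theorem with a spectral gap for these maps. It gives a unique shift-invariant probability measure that is absolutely continuous with respect to the energy measures, and the shifts of every normalized energy measure converge to it in total variation. This measure is exponentially mixing and Bernoulli, and it satisfies the multifractal formalism for all $q>0$, with no phase transition. This solves a problem posed by Johansson, \"Oberg and Pollicott.
\end{abstract}
\tableofcontents

\section{Introduction}

\subsection{Background and problems}

On a fractal, the energy of a function is usually carried by a set of zero Hausdorff measure. Kusuoka \cite{Kus} described its distribution by products of matrices. Let $H$ be the space of harmonic functions modulo constants, with the energy as scalar product, and let $A_s$, $s\in S$, be the normalized maps that restrict a function to the first level cells. If $H$ is finite dimensional and these maps are irreducible, there is a unique positive operator $R$ of trace one with $\sum_sA_sRA_s^*=R$. The formula $\nu[w]=\Tr(A_wRA_w^*)$ then defines an ergodic shift-invariant measure, the \emph{Kusuoka measure}.

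Johansson, \"Oberg and Pollicott \cite{JOP} studied the transfer operator and the decay of correlations of $\nu$. The finite dimensional theory is now part of that of matrix equilibrium states; see Feng \cite{Feng}, Feng and K\"aenm\"aki \cite{FK}, Morris \cite{Mor} and Piraino \cite{Pir}. In \cite[Section 1.1]{JOP} the extension to infinite dimensional operators, with the aim of treating the Sierpi\'nski carpet, is posed as a major challenge. A multifractal formalism is also proposed there.

On a carpet there are two difficulties. The first is a lack of compactness, since energy could escape to ever higher frequencies. The second and more serious one is irreducibility. There are no matrices to inspect, and even the scaling factor of the energy is unknown.

The closest earlier results are the following. Barlow, Bass, Kumagai and Teplyaev \cite{BBKT} proved that the Dirichlet form having all the local symmetries of the carpet is unique. Hino \cite{H05,H13} used compactness properties of harmonic functions to prove that its energy measures are singular and to bound its martingale dimension. For the standard planar carpet, Cao, Chen and Qiu \cite{CCQ} proved a uniqueness theorem without rotational symmetry, leaving higher dimensions open. For the same carpet, Yang \cite[Theorem 6.1]{Yang} proved a zero--one law for sets that are invariant under both the similarities and the symmetries of the square. To our knowledge, no invariant Kusuoka measure has previously been constructed on any carpet.

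\subsection{Summary of the main results}

Let $K\subset\mathbb R^d$ be any generalized Sierpi\'nski carpet. We prove that the operator
$$ \M(B)=\sum_{s\in S}A_sBA_s^* $$
has exactly one fixed point $R$ of trace one, and that it has a spectral gap on a space of ``smooth'' trace class operators. The resulting measure $\nu$ describes the small scale distribution of the energy of \emph{every} function. If $\Gamma(u)$ is the energy measure of $u$ and $T$ is the shift, then
$$ T^n_*\Gamma(u)\longrightarrow \E(u)\,\nu\qquad\text{in total variation.} $$
The transfer operator of $\nu$ has a spectral gap on Banach spaces that contain the H\"older continuous functions, and $\nu$ is weak Bernoulli with an exponential rate. No hypothesis is needed beyond the definition of a carpet.

\subsection{More results and the structure of the paper}

Section 2 contains the setting and Section 3 the statements. These include a formula for the dimension of all energy measures, and the multifractal formalism for $\nu$.

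Section 4 is the core of the paper. Compactness is recovered, in the spirit of Hino's work, by using functions that are harmonic in a neighbourhood of a cell. We then prove the irreducibility statement, Theorem~\ref{irred}. Reflections in the faces of cells have been used on carpets since the work of Barlow and Bass \cite{BB}. Our observation is that harmonic functions in orthogonal invariant subspaces have a harmonic \emph{product}. By the boundary Harnack principle, they cannot both vanish on a face with non-zero normal derivatives. Each invariant subspace must therefore conduct in its own coordinate directions, and a hole in the carpet makes this impossible.

Section 5 deduces the main results. The analysis of the peripheral spectrum follows the pattern of Evans and H{\o}egh-Krohn \cite{EHK}. For the multifractal formalism we extend the uniqueness theorem of \cite{FK} from matrices to compact operators, using a counting argument that goes back to Bowen \cite{Bow}.

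\section{The Kusuoka measure on a carpet}

\subsection{Cylinders and cells}

Fix $d\ge2$, $l\ge3$ and a proper subset $S$ of $\{0,\dots,l-1\}^d$, and let $N=|S|$. Let $K$ be the attractor of the maps $F_s(x)=(x+s)/l$, $s\in S$. Let $G$ be the symmetry group of $[0,1]^d$. It is generated by the permutations of the coordinates and the reflections $\sigma_j:x_j\mapsto1-x_j$.

We assume that $K$ is a \emph{generalized Sierpi\'nski carpet} \cite{BBKT,Kaj}. This means that the union of the cubes $F_s([0,1]^d)$ is connected, is $G$-invariant and contains the edges of $[0,1]^d$, and that the family of these cubes containing any given point is connected through common facets.

For a word $w\in S^n$, put $|w|=n$ and $F_w=F_{w_1}\circ\dots\circ F_{w_n}$. The set $K_w=F_w(K)$ is a \emph{cell} of level $n$. It contains all edges of its cube $F_w([0,1]^d)$. Two cells of the same level are \emph{neighbours in direction $j$} if their cubes share a facet orthogonal to the $j$th axis. They are then mirror images in that facet. By induction on $n$,
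\begin{equation}\label{nd}
\text{the level $n$ cells containing a given point are connected through neighbours.}
\end{equation}
Put $\partial K=K\setminus(0,1)^d$. A word $w$, or its cell, is \emph{interior} if $K_w\cap\partial K=\emptyset$. Balls $B(x,r)$ and open sets are taken in $K$.

Let $\X=S^{\mathbb N}$, with shift $T$ and cylinders $[w]$. We write $x|n$ for the first $n$ symbols of $x\in\X$. The coding map $\X\to K$ sends $[w]$ onto $K_w$.

\subsection{The energy form}

Let $(\E,\F)$ be the canonical strongly local regular Dirichlet form on $K$, and let $\Gamma(u,v)$ be the energy measures, with total mass $\E(u,v)$. We use complex scalars, and write $\E(u)=\E(u,u)$ and $\Gamma(u)=\Gamma(u,u)$. A function $h\in\F_{\rm loc}(O)$ is \emph{harmonic} in the open set $O$ if $\E(h,\varphi)=0$ for all $\varphi\in\F\cap C_c(O)$. At points of $O\cap\partial K$ this includes a Neumann condition. We use the following known facts.

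\begin{itemize}
\item[(E1)] The form is $G$-invariant, and $\E(u)=\rho\sum_s\E(u\circ F_s)$ for a constant $\rho>0$. A continuous function $u$ belongs to $\F$ if and only if all $u\circ F_s$ do. See \cite{BBKT}, or the summary in \cite[Section 2]{Kaj}.

\item[(E2)] Sub-Gaussian heat kernel bounds hold, with $d_f=\log_lN$, $d_w>2$ and $\rho=l^{d_w-d_f}$ \cite{BB,BBKT,Kaj}. Hence we have the elliptic Harnack, mean value and Poincar\'e inequalities, and, for $h$ harmonic in $B(x,2r)$,
\begin{equation}\label{cacc}
\Gamma(h)(B(x,r))\le Cr^{d_f-d_w}\sup_{B(x,2r)}|h|^2 .
\end{equation}
If $d=2$, then $\rho>1$, $\F\subset C(K)$ and $(\osc_Ku)^2\le C\E(u)$.

\item[(E3)] We have $\Gamma(u)=\rho\sum_s(F_s)_*\Gamma(u\circ F_s)$ and $\Gamma(u)(\partial K)=0$ for all $u\in\F$. The functions that are harmonic inside all cells of some level are dense in $\F$ \cite[Section 4]{H13}.

\item[(E4)] Energy measures have no atoms \cite[Theorem 4.3.8]{CF}, and they are singular with respect to the Hausdorff measure \cite{H05,Kaj}.
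\end{itemize}

By (E3), the boundaries of cells are null for all energy measures. We may therefore regard these as measures on $\X$, on which $F_w$ acts by $x\mapsto wx$.

The \emph{folding map} $\phi_n(x)=(\operatorname{dist}(l^nx_j,2\mathbb Z))_{j}$ satisfies $\phi_n\circ F_w\in G$ for $|w|=n$. By (E1) and density, $u\circ\phi_n\in\F$ for $u\in\F$. Finally, if $f$ and $f'$ are harmonic in $O$, the Leibniz rule gives
\begin{equation}\label{product}
\E(f\overline{f'},\varphi)=-2\int\varphi\,d\Gamma(f,f')\qquad\text{for real }\varphi\in\F\cap C_c(O).
\end{equation}

\subsection{Construction of the Kusuoka measure}

Let $H$ be the Hilbert space of functions in $\F$ that are harmonic in $K\setminus\partial K$, modulo constants, with $\|h\|^2=\E(h)$. The \emph{restriction maps} are
$$ A_wh=\rho^{|w|/2}\,h\circ F_w . $$
They satisfy $A_{vw}=A_wA_v$ and
\begin{equation}\label{fund}
\sum_sA_s^*A_s=1,\qquad \Gamma(h,h')[w]=\langle A_wh,A_wh'\rangle .
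\end{equation}
Write $f\otimes f'$ for the operator $\langle\cdot,f'\rangle f$. A trace class operator $B=\sum_kf_k\otimes f_k'$ defines a complex measure $\nu_B=\sum_k\Gamma(f_k,f_k')$, and
\begin{equation}\label{nuB}
\nu_B[w]=\Tr(A_wBA_w^*),\qquad T_*\nu_B=\nu_{\M B}.
\end{equation}
Thus a positive solution of $\M R=R$, $\Tr R=1$ gives an invariant probability measure $\nu=\nu_R$. This is the \emph{Kusuoka measure}.

The spectral gap will hold in a stronger norm. For an interior word $w$, let $O_w$ be the part of $K$ in the open cube that is concentric with the cube of $w$ and has three times its side. Let $H(O_w)$ be the Hilbert space of harmonic functions $f$ on $O_w$ with finite squared norm $\Gamma(f)(O_w)$, modulo those of norm zero. Define the contraction $r_w:H(O_w)\to H$ by $r_wf=\rho^{|w|/2}f\circ F_w$.

Up to translation and scaling, $O_w$ is determined by which of the $3^d-1$ surrounding cubes carry cells. Choose interior words $w^1,\dots,w^k$ representing all the patterns that occur, and set
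$$ H_*=\Big\{\sum_ir_{w^i}f_i\Big\}\subset H,\qquad
\|h\|_*^2=\inf\Big\{\sum_i\Gamma(f_i)(O_{w^i}):h=\sum_ir_{w^i}f_i\Big\}. $$
This is a Hilbert space, continuously embedded in $H$. Let $\TT$ be the trace class of $H_*$, with its trace norm. Through $f\otimes f'\mapsto f\otimes f'$ it is embedded in the trace class of $H$. The symbol $\Tr$ always denotes the trace on $H$.

\subsection{Examples}

\begin{example}[Carpet and sponge]
For $l=3$, let $S$ consist of the digit vectors with at most one entry equal to $1$. This gives the Sierpi\'nski carpet when $d=2$, and the Menger sponge when $d=3$.
\end{example}

\begin{example}[The full cube]
If no cube is removed, then $\E$ is the Dirichlet integral and $A_sh=l^{-d/2}h$ for every linear function $h$. Every operator on the space of linear functions is then fixed by $\M$. So Theorem~\ref{thm1} below is false for the cube, and its proof must use the holes.
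\end{example}

\section{Results}

\subsection{Existence and uniqueness}

\begin{theorem}\label{thm1}
On every generalized Sierpi\'nski carpet there is exactly one trace class operator $R$ on $H$ with $\M R=R$ and $\Tr R=1$. It is positive and belongs to $\TT$. There are $C>0$ and $0<\theta<1$ such that
\begin{equation}\label{gap}
\|\M^nB-\Tr(B)R\|_\TT\le C\theta^n\|B\|_\TT,\qquad B\in\TT .
\end{equation}
For every trace class operator $B$ on $H$, we have $\M^nB\to\Tr(B)R$ in the trace norm of $H$.
\end{theorem}

From now on $\nu=\nu_R$. The next result characterizes $\nu$ without reference to operators. A measure is \emph{minimal energy-dominant} if its null sets are exactly the sets that are null for all energy measures.

\begin{theorem}\label{thm2}
For every $u\in\F$, we have $T^n_*\Gamma(u)\to\E(u)\nu$ in total variation. The measure $\Lambda=\sum_w(2N)^{-|w|}(F_w)_*\nu$ is minimal energy-dominant, and $\nu$ is the only $T$-invariant probability measure that is absolutely continuous with respect to $\Lambda$.
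\end{theorem}

\subsection{A spectral gap for the transfer operator}

The transfer operator $L$ on $L^1(\nu)$ is defined by $(L\varphi)\nu=T_*(\varphi\nu)$. For $\theta\le\gamma<1$, let $\MM_\gamma$ be the Banach space of complex measures
\begin{equation}\label{atoms}
\mu=\sum_w(F_w)_*\nu_{B_w},\qquad \|\mu\|_\gamma=\inf\sum_w\gamma^{-|w|}\|B_w\|_\TT<\infty ,
\end{equation}
where the infimum is over all such representations. This norm dominates a multiple of the total variation. Hence $L^1_\gamma=\{\varphi\in L^1(\nu):\varphi\nu\in\MM_\gamma\}$ is a Banach space with the norm $\|\varphi\|_\gamma=\|\varphi\nu\|_\gamma$.

\begin{theorem}\label{thm3}
The operator $L$ is bounded on $L^1_\gamma$, and
$$ \Big\|L^n\varphi-\int\varphi\,d\nu\Big\|_\gamma\le C\gamma^n\|\varphi\|_\gamma . $$
The space $L^1_\gamma$ contains every function whose oscillation on cylinders of length $n$ is $O(\beta^n)$ for some $\beta<\gamma$.
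\end{theorem}

\begin{corollary}\label{cor}
For $\varphi\in L^1_\gamma$ and bounded measurable $\psi$,
$$ \Big|\int\varphi\,(\psi\circ T^n)\,d\nu-\int\varphi\,d\nu\int\psi\,d\nu\Big|\le C\gamma^n\|\varphi\|_\gamma\|\psi\|_\infty . $$
Moreover, uniformly in $k$ and $k'$,
$$ \sum_{|v|=k,\,|w|=k'}\big|\nu([v]\cap T^{-k-n}[w])-\nu[v]\nu[w]\big|\le C\theta^n . $$
In particular, the natural extension of $\nu$ is isomorphic to a Bernoulli shift.
\end{corollary}

\subsection{Dimension and the multifractal formalism}

The \emph{local dimension} of a measure $\mu$ at $x\in K$ is $\lim_{r\to0}\log\mu(B(x,r))/\log r$, when the limit exists. We write $\ent(m)$ for the entropy of an invariant measure $m$.

\begin{theorem}\label{thm5}
Let $\delta=\ent(\nu)/\log l$. Then $0<\delta<d_f$, and for every non-constant $u\in\F$, the local dimension of $\Gamma(u)$ equals $\delta$ at $\Gamma(u)$-almost every point.
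\end{theorem}

\begin{theorem}\label{thm6}
For every $q>0$ the limit
$$ \tau(q)=\lim_{n\to\infty}\frac{\log\sum_{|w|=n}\nu(K_w)^q}{-n\log l} $$
exists. The function $\tau$ is continuously differentiable on $(0,\infty)$, and $\tau'(1)=\delta$. The set of points at which $\nu$ has local dimension $\tau'(q)$ has Hausdorff dimension $q\tau'(q)-\tau(q)$.
\end{theorem}

\begin{remark}
Some questions remain. We do not prove that $\nu$ itself is equivalent to $\Lambda$, or that it has full support; these are questions of unique continuation type. We do not prove that $\tau$ is strictly concave. The constant $\theta$ is not explicit, and $L^1_\gamma$ is not the space $L^2_\gamma$ of \cite{JOP}, although it is modelled on the graded spaces used there.
\end{remark}

\section{The restriction maps on the spaces $H_*$ and $H$}

\subsection{Compactness and irreducibility}

\begin{lemma}\label{compact}
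The space $H_*$ is non-zero and $G$-invariant, and $A_wH\subset H_*$ for every interior word $w$. Each $A_s$ is a compact operator on $H_*$, and
\begin{equation}\label{bounded}
\sum_{|v|=n}\|A_vh\|_*^2\le C\|h\|_*^2\qquad(n\ge0).
\end{equation}
Consequently $\M$ is compact on $\TT$, and its powers are uniformly bounded.
\end{lemma}

\begin{proof}
If two interior words have the same pattern, then by (E1) and (E3) rescaling gives a unitary map between their spaces $H(O_w)$ that intertwines the maps $r_w$. So $r_w$ is a contraction into $H_*$ for every interior $w$. Since $O_w\cap\partial K=\emptyset$, we get $A_wH\subset H_*$, and then $H_*\ne0$ by (E3). The set of patterns is $G$-invariant, and hence so is $H_*$.

The set $O_{ws}$ is relatively compact in $O_w$, and $A_sr_wf=r_{ws}(f|_{O_{ws}})$. Take a bounded sequence in $H(O_w)$. By the Poincar\'e, mean value and Harnack inequalities, it is bounded modulo constants and equicontinuous on each small ball inside $O_w$. By \eqref{cacc}, a subsequence converges in energy on $O_{ws}$. Thus $A_s$ is compact on $H_*$.

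The sets $O_{wv}$, $|v|=n$, lie in $O_w$ and cover no point more than $3^d$ times. This gives \eqref{bounded}. Approximating the $A_s$ by operators of finite rank shows that $\M$ is compact. Its powers are bounded by \eqref{bounded} and the Cauchy--Schwarz inequality.
\end{proof}

The group $G$ acts unitarily on $H$ by composition, and conjugation by this action permutes the $A_s$. The rest of this section proves the following.

\begin{theorem}\label{irred}
Let $W\ne0$ be a closed subspace of $H$ that is invariant under $G$ and under all $A_s$. If $b$ is a bounded operator on $W$, and both $b$ and $b^*$ commute with all $A_s$, then $b$ is a scalar.
\end{theorem}

\subsection{Normal derivatives at faces}

For $\emptyset\ne J\subset\{1,\dots,d\}$, let $e=e_J=\{x\in K:x_j=0\text{ for }j\in J\}$, and write $e_j=e_{\{j\}}$. Faces of every codimension are needed, because they may have positive capacity. We call $f$ \emph{admissible} (for $e$) on an open set $O$ if $f\in\F_{\rm loc}(O)$ is locally bounded, is harmonic in $O\setminus e$, and vanishes quasi-everywhere on $O\cap e$.

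\begin{lemma}[Boundary Harnack principle]\label{bhp}
The set $K\setminus e$ is connected. There is a constant $C$ such that, for $z\in e$ and small $r$, if $f,f'\ge0$ are admissible on $B(z,Cr)$ and $f'>0$ off $e$, then
$$ \sup_{B(z,r)\setminus e}f/f'\le C\inf_{B(z,r)\setminus e}f/f' . $$
\end{lemma}

\begin{proof}
By \cite[Theorem 1.1]{Chen}, this inequality holds on every uniform domain of a complete doubling space carrying a strongly local regular Dirichlet form with the elliptic Harnack inequality. We must therefore join any $x,y\in K\setminus e$ by a curve of diameter at most $C|x-y|$ whose points $\zeta$ satisfy $\operatorname{dist}(\zeta,e)\ge C^{-1}\min(|\zeta-x|,|\zeta-y|)$.

Call the vertex of a cell with the largest coordinates its \emph{top}. The tops of two neighbours of level $n$ are joined by an edge in $K$ on which all coordinates are at least $l^{-n}$. Choose nested cells $Q_n\ni x$ of level $n$. The subcells of $Q_n$ are connected through neighbours. So the tops of $Q_{n+1}$ and $Q_n$ can be joined inside $Q_n$, at distance at least $l^{-n-1}$ from $e$.

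Let $n_0$ be maximal with $|x-y|_\infty<l^{-n_0}$, or zero if there is no such $n_0\ge0$. The pieces with $n\ge n_0$ form a curve from $x$ to the top of $Q_{n_0}$. Do the same for $y$. The two cells of level $n_0$ share a vertex, so by \eqref{nd} their tops are joined by at most $2^d$ edges of the above kind. The resulting curve has the required properties.
\end{proof}

Let $U_J(x)$ be the probability that the diffusion started at $x$ reaches $\{\max_{j\in J}x_j\ge1/2\}$ before $e$. This function is admissible on $\{\max_{j\in J}x_j<1/2\}$ and positive off $e$. It is invariant under permutations of the coordinates in $J$, and under $\sigma_k$ for $k\notin J$. If $e$ is polar, then $U_J=1$, and what follows remains valid.

\begin{lemma}\label{normal}
Let $f$ be admissible on $O$.
\begin{itemize}
\item[(a)] The ratio $f/U_J$ has a finite limit $\partial f(z)$ at each $z\in O\cap e$. If $\Re f>0$ on $O\setminus e$, then $\partial f(z)\ne0$.
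\item[(b)] If $f\ge0$, then $\E(f,\varphi)\le0$ for $0\le\varphi\in\F\cap C_c(O)$.
\item[(c)] If $\partial f=0$ on $O\cap e$, then $f$ is harmonic in $O$.
\item[(d)] Suppose that $f$ is continuous and zero on $e$, that $f'$ is admissible on $O$, and that $\Gamma(f,f')=0$. Then $\partial f(z)\,\partial f'(z)=0$ for all $z\in O\cap e$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a) and (c) we may take $f$ real.

(a) Solving the Dirichlet problem in a small ball minus $e$, with the data $f^+$ and $f^-$, writes $f$ as a difference of non-negative admissible functions. So $f/U_J$ is bounded near $z$ by Lemma~\ref{bhp}. Let $m_r$ and $M_r$ be its infimum and supremum on $B(z,r)\setminus e$. The lemma, applied to $f-m_{Cr}U_J$, gives $M_r-m_{Cr}\le C(m_r-m_{Cr})$. The right side tends to zero with $r$, since $m_r$ is monotone and bounded. So the limit exists. The second claim is immediate from Lemma~\ref{bhp}.

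(b) Testing the equation for $f$ with $\varphi\min(f/\eps,1)$ gives
$$ \int\min(f/\eps,1)\,d\Gamma(f,\varphi)=-\frac1\eps\int_{\{f<\eps\}}\varphi\,d\Gamma(f)\le0 . $$
Let $\eps\to0$, and use that $\Gamma(f)$ does not charge $\{f=0\}$.

(c) Let $\varphi\ge0$ be supported in $O$ and close to $e$. For each $\eps>0$, we have $\eps U_J\pm f\ge0$ near $e\cap\operatorname{supp}\varphi$. We may cut $\varphi$ off to that neighbourhood without changing $\E(f,\varphi)$ or $\E(U_J,\varphi)$. So (b) gives $|\E(f,\varphi)|\le\eps|\E(U_J,\varphi)|$, and $\eps$ is arbitrary.

(d) By \eqref{product}, $f\overline{f'}$ is admissible, and $\partial(f\overline{f'})(z)=f(z)\overline{\partial f'(z)}=0$. If $c=\partial f(z)\overline{\partial f'(z)}$ were non-zero, then $\Re(\bar cf\overline{f'})$ would be positive near $z$ off $e$. This contradicts (a).
\end{proof}

In the plane we need one more estimate. It is the usual comparison between a positive harmonic function and its boundary flux.

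\begin{lemma}\label{planar}
Let $d=2$, $U=U_{\{1\}}$ and $B_k=B((0,kl^{-n}),3l^{-n})$. Then
$$ \sum_{0\le k<l^n}\sup_{B_k}U\le C\rho^{-n}. $$
\end{lemma}

\begin{proof}
By Lemma~\ref{normal}(b), there is a finite measure $\omega$ on $e_1$ with $\E(U,\varphi)=-\int\varphi\,d\omega$ for real $\varphi$ supported in $\{x_1<1/2\}$. It has full support. Otherwise $U$ would be harmonic near one of its zeros, contrary to the Harnack inequality.

By (E1), the function $U\circ\phi_m$ is admissible on $\{x_1<l^{-m}/2\}$. Its corresponding measure is $\omega_m=\rho^m\sum(F_w)_*\omega$, summed over the level $m$ cells along $e_1$. Take $m=n-m_0$, with $m_0$ a large constant. By Lemma~\ref{bhp}, there are $a_k>0$ with $a_kU\circ\phi_m\le U\le Ca_kU\circ\phi_m$ on $B_k$. Thus $\sup_{B_k}U\le Ca_k$. Lemma~\ref{normal}(b) gives $\omega(B_k)\ge a_k\omega_m(B_k)\ge ca_k\rho^n$. Now sum over the balls $B_k$, which have bounded overlap.
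\end{proof}

\subsection{Proof of Theorem~\ref{irred}}

The operators $b$ in the theorem form a von Neumann algebra $\Alg$, on which $G$ acts by conjugation. For $I\subset\{1,\dots,d\}$, let $\Alg_I$ consist of those $b\in\Alg$ that anticommute with $\sigma_j$ for $j\in I$ and commute with $\sigma_j$ for $j\notin I$. Then $\Alg$ is the sum of the $\Alg_I$. We show first that the algebra $\Alg_\emptyset$ consists of scalars, and then that the other $\Alg_I$ vanish.

\subsubsection{Directions of conduction}

Let $K_w$ and $K_{w'}$ be neighbours in direction $i$, with $K_{w'}$ the lower one. The associated \emph{difference} of $h\in H$ is the function
$$ Dh=h\circ F_w-h\circ F_{w'}\circ\sigma_i . $$
Near each point of $e_i^\circ=\{z\in e_i:0<z_j<1\text{ for }j\ne i\}$, it is continuous, zero on $e_i$, and admissible.

Let $p\in\Alg_\emptyset$ be an orthogonal projection. The space $pW$ is invariant under the $A_s$ and the $\sigma_j$, and therefore under differences. Let $\mathcal C(p)$ be the set of directions $i$ for which $\Re Dh>0$ on $K\setminus e_i$, for some $h\in pW$ and some pair of interior neighbours in direction $i$. We have
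\begin{equation}\label{conduct}
\partial(Dh)(z)\ne0\ \text{ for some }h\in pW,\ D,\ z\in e_i^\circ\quad\Longrightarrow\quad i\in\mathcal C(p).
\end{equation}
Indeed, after multiplying $h$ by a constant, $\Re Dh>0$ near $z$ off $e_i$. For a small cell $K_v\ni z$, the function $(Dh)\circ F_v$ is then a difference of $h$ of the required kind.

By \eqref{fund}, functions in orthogonal $A_s$-invariant subspaces have zero mutual energy measure. So Lemma~\ref{normal}(a) and (d) give
\begin{equation}\label{disjoint}
pp'=0\quad\Longrightarrow\quad\mathcal C(p)\cap\mathcal C(p')=\emptyset .
\end{equation}

The next lemma says that no current flows in the directions outside $\mathcal C(p)$, not even through faces of higher codimension.

\begin{lemma}\label{blocks}
Let $p\in\Alg_\emptyset$ be a projection, and assume one of the following.
\begin{itemize}
\item[(i)] $\mathcal C(p)=\emptyset$. In this case a \emph{block} is a cell.
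\item[(ii)] $\mathcal C(p)=\{1\}$, and $pW$ is orthogonal to its image under each transposition of coordinates $(1\,j)$, $j\ne1$. In this case a \emph{block} is a maximal row of cells of one level that are successive neighbours in direction $1$.
\end{itemize}
Then each $h\in pW$ is constant on each block that is disjoint from $\partial K$.
\end{lemma}

\begin{proof}
Fix the level $n$. For $x\in K\setminus\partial K$, let $z$ be the fractional part of $l^nx$, and let $J=J(x)=\{j:z_j=0\}$. For a cell $Q=K_w$ containing $x$, put $\Psi_Q=F_w\circ\prod\sigma_j$. The product is over those $j\in J$ for which $Q$ lies below $x$ in direction $j$. Then $\Psi_Q(z)=x$, and $h_Q=h\circ\Psi_Q$ belongs to $pW$. The maps $\Psi_Q$ all agree on $e_J$, and those of two neighbours in direction $j$ agree on $e_j$.

For a block $\beta\ni x$, let $h_\beta$ be the average of $h_Q$ over the one or two cells of $\beta$ that contain $x$. We claim that
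\begin{equation}\label{claim}
h_\beta\text{ is harmonic in a neighbourhood of }z\text{ in }K .
\end{equation}
The sum $\sum_{Q\ni x}h_Q$ has this property. Indeed, if $\varphi\in\F\cap C(K)$ is supported near $z$, then the functions $\varphi\circ\Psi_Q^{-1}$ fit together to give a test function for $h$, by (E1). This proves \eqref{claim} when only one block contains $x$, and in particular when $J=\emptyset$.

We proceed by induction on $|J|$. If $y\notin e_J$ is close to $z$, then $J(\Psi_Q(y))\subsetneq J$, and the maps $\Psi$ at the new point differ from those at $x$ only by reflections. If $\beta$ has two cells at $x$, they both contain the new point when $y_1=0$, and they are treated separately when $y_1\ne0$. In each case the induction hypothesis shows that $h_\beta$ is harmonic near $y$.

Now let $\beta\ne\beta'$ be blocks having cells at $x$ that are neighbours in some direction $j$. Then $j\in J\setminus\mathcal C(p)$. The function $f=h_\beta-h_{\beta'}$ belongs to $pW$. Near $z$ it is continuous, zero on $e_J$, and admissible for $e_J$. We show that $\partial f=0$ near $z$.
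\begin{itemize}
\item Suppose that $J=\{j\}$. Then $\pm f$ is a difference of $h$, and \eqref{conduct} applies.
\item Suppose that $|J|\ge2$ and $J\cap\mathcal C(p)=\emptyset$. Each block has just one cell at $x$, so $f=0$ on $e_j$. Since $e_j\setminus e_J$ accumulates at every point of $e_J$, the limit of $f/U_J$ is zero.
\item Suppose that we are in case (ii) and $1\in J$. The transposition $\pi=(1\,j)$ fixes $U_J$ and each point of $e_J$, so $\partial(f\circ\pi)=\partial f$. By hypothesis $\Gamma(f,f\circ\pi)=0$. Lemma~\ref{normal}(d) gives $\partial f=0$.
\end{itemize}
By Lemma~\ref{normal}(c), $f$ is harmonic near $z$. By \eqref{nd}, the same then holds for $h_\beta-h_{\beta'}$ for any two blocks at $x$. Since $\sum_Qh_Q$ is a harmonic positive combination of the $h_\beta$, the claim follows.

Let $\beta$ be a block disjoint from $\partial K$, and let $\psi\in\F\cap C(K)$ be supported near a point $x\in\beta$. Then $\Gamma(h,\psi)(\beta)=0$. This is \eqref{claim} if $\beta$ has one cell at $x$. If it has two, $Q$ and $Q'$, put $\psi_Q=\psi\circ\Psi_Q$. Then
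$$ \rho^{-n}\Gamma(h,\psi)(\beta)=\E(h_\beta,\psi_Q+\psi_{Q'})+\tfrac12\E(h_Q-h_{Q'},\psi_Q-\psi_{Q'}). $$
The first term is zero by \eqref{claim}. The second is zero because $\psi_Q-\psi_{Q'}$ vanishes on $e_1$, while $h_Q$ and $h_{Q'}$ are harmonic near $z$ off $e_1$, by \eqref{claim} at nearby points. A partition of unity writes $h$, near $\beta$, as a finite sum of such functions $\psi$. So $\Gamma(h)(\beta)=0$, and $h$ is constant on $\beta$.
\end{proof}

\subsubsection{The algebra $\Alg_\emptyset$ is trivial}

By Lemma~\ref{blocks}(i), $\mathcal C(p)\ne\emptyset$ whenever $p\ne0$. By \eqref{disjoint}, $\Alg_\emptyset$ has at most $d$ mutually orthogonal non-zero projections, so it is finite dimensional. By symmetry, $\mathcal C(1)=\{1,\dots,d\}$.

For each $i$, choose $h\in W$, $D$ and $z\in e_i^\circ$ with $\partial(Dh)(z)=1$. Consider the linear functional $\kappa_i(b)=\partial(Dbh)(z)$. For a projection $p$ we have $\kappa_i(p)+\kappa_i(1-p)=1$. By \eqref{conduct} and \eqref{disjoint}, $\kappa_i(p)$ is $1$ if $i\in\mathcal C(p)$ and $0$ otherwise. Hence $\mathcal C(p)$ is constant along continuous paths of projections.

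In a full matrix algebra of size at least two, there are orthogonal non-zero projections joined by such a path. So $\Alg_\emptyset$ has no such summand, and it is commutative. The sets $\mathcal C(p)$ of its minimal projections partition $\{1,\dots,d\}$, and this partition is invariant under all permutations. Either $\Alg_\emptyset$ consists of scalars, or the partition consists of singletons.

Assume the latter. Then the minimal projection with $\mathcal C(p)=\{1\}$ satisfies Lemma~\ref{blocks}(ii). We now use the holes. There is a first level block $\beta$ that meets $\{x_1=0\}$ but not $\{x_1=1\}$. Otherwise, by symmetry, any zero entry of an element of $S$ could be replaced by an arbitrary digit. Starting from $0\in S$, we would get $S=\{0,\dots,l-1\}^d$.

Choose $h\in pW$ and interior neighbours $K_w,K_{w'}$ with $\Re Dh>0$ on $K\setminus e_1$. The set $F_w(\beta)\cup F_{w'}(\sigma_1\beta)$ is a block disjoint from $\partial K$, so $h$ is constant on it. Then $Dh=0$ on $\beta$, a contradiction.

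\subsubsection{The spaces $\Alg_I$, $I\ne\emptyset$, vanish}

Suppose that $0\ne b\in\Alg_I$ with $I\ne\emptyset$. Since $b^*b\in\Alg_\emptyset$, we may assume that $b$ is an isometry. By \eqref{fund}, $\Gamma(bf)=\Gamma(f)$ for all $f\in W$.

Choose $i$ so that $J=I\triangle\{i\}$ has at least two elements. This is possible unless $d=2$ and $I=\{1,2\}$, and in that case we take $i=1$ and $J=\{2\}$. Choose $h\in W$ and interior neighbours $K_w,K_{w'}$ in direction $i$ with $\Re Dh>0$ on $K\setminus e_i$.

Let $z\in e_i^\circ$ be the point whose other coordinates are $l^{-1},\dots,l^{-(d-1)}$. In any choice of base $l$ expansions of these coordinates, at most one digit in each position lies outside $\{0,l-1\}$. All such digit vectors belong to $S$. Hence the point $F_w(z)$ is a common vertex of $2^d$ cells of level $|w|+d-1$. Use coordinates $y$ centred at this vertex. All signed permutations of $y$ preserve the union of these cells, and by (E1) they preserve harmonicity near the origin.

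On the union of these cells, define
$$ u(y)=\sum_{\eps\in\{\pm1\}^d}\eps_i\,h(\eps y),\qquad
v(y)=\sum_{\eps\in\{\pm1\}^d}\Big(\prod_{j\in J}\eps_j\Big)(bh)(\eps y). $$
Pull these functions back to $K$ from the cell in $\{y\ge0\}$. Then $h(\eps y)$ becomes a restriction of $h$ composed with $\prod_{\eps_j=-1}\sigma_j$. Since $b\in\Alg_I$, the operator $b$ maps the pull-back of $u$ to that of $v$. So $\Gamma(u)=\Gamma(v)$ on this cell, and by parity on all $2^d$ cells. By \eqref{product}, $|u|^2-|v|^2$ is harmonic near the origin.

For $y_i>0$, the value $u(y)$ is a sum of values of $Dh$ off $e_i$, so $\Re u>0$ there. Choose a permutation $\pi$ of the coordinates such that $v\circ\pi$ is odd in $y_i$. Transported by $F_w$, both $u$ and $v\circ\pi$ are admissible for $e_i$ near $z$. By Lemma~\ref{normal}(a), the ratio $(v\circ\pi)/u$ has a limit $c$ at the origin.

If $c=0$, then $|v\circ\pi|\le|u|/2$ near the origin. Summing over all permutations $\pi'$ gives
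$$ \sum_{\pi'}(|u|^2-|v|^2)\circ\pi'=\sum_{\pi'}(|u|^2-|v\circ\pi|^2)\circ\pi'\ge\tfrac34|u|^2 . $$
The left side is harmonic and vanishes at the origin. This contradicts the Harnack inequality.

So $c\ne0$, and $v\circ\pi$ has no zeros on the punctured $y_i$-axis near the origin. That axis lies in $K$, so $v\circ\pi$ is odd in no other coordinate. Thus $|J|=1$, and we are in the case $d=2$, $i=1$, $J=\{2\}$. Moreover, $v$ is non-constant on every segment of the $y_2$-axis about the origin.

Transport $u$ and $v$ by $F_w$ to a neighbourhood of $z$. There $|u|\le CU$, and the $y_2$-axis becomes $e_1$. Let $Q_k$ be the level $n$ cell with lower left corner $(0,kl^{-n})$. For the cells $Q_k$ near $z$, (E2) gives
$$ \osc_{Q_k}v\le C\big(\rho^{-n}\Gamma(v)(Q_k)\big)^{1/2}
=C\big(\rho^{-n}\Gamma(u)(Q_k)\big)^{1/2}\le C'\sup_{B_k}U . $$
In the last step \eqref{cacc} is applied before transport, to the odd harmonic function $u$. By Lemma~\ref{planar}, the oscillation of $v$ on a fixed segment of $e_1$ about $z$ is at most $C\rho^{-n}$ for all large $n$. Since $\rho>1$, $v$ is constant on this segment. This contradiction completes the proof of Theorem~\ref{irred}. \qed

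\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thm1}}

By Lemma~\ref{compact}, $\M$ has finitely many eigenvalues of modulus one on $\TT$, all semisimple, and the rest of its spectrum lies in a smaller disc. The Ces\`aro means of $\M^n$ converge to a projection $\Pi$ onto the finite dimensional space of fixed points. This projection preserves positivity, and it preserves $\Tr$ by \eqref{fund}. So the fixed space is non-zero and is spanned by finitely many positive elements. Add these, average over $G$ and normalize. We obtain a fixed point
$$ R=\sum_kh_k\otimes h_k,\qquad\sum_k\|h_k\|_*^2<\infty,\qquad\Tr R=1 . $$
Let $W$ and $W_*$ be the closed spans of the $h_k$ in $H$ and in $H_*$. Both are invariant under the $A_s$, because $\M R=R$, and $W$ is $G$-invariant. Every fixed point in $\TT$ has its range in $W$.

For $f\in H_*$, the sequence $\sum_{|w|=n}\operatorname{dist}_H(A_wf,W)^2$ is non-increasing, by \eqref{fund} and the invariance of $W$. Its Ces\`aro limit is the trace of $\Pi(f\otimes f)$ on $W^\perp$, which is zero. So the sequence tends to zero. Let $P$ be the orthogonal projection of $H$ onto $W$. By the Cauchy--Schwarz inequality, $(1-P)\M^nB$ and $(\M^nB)(1-P)$ tend to zero for every $B\in\TT$.

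Now let $0\ne B\in\TT$ satisfy $\M B=\lambda B$ with $|\lambda|=1$. Then $B=PBP$, and we work on $W$, taking adjoints there. Put $\M^*(b)=\sum_sA_s^*bA_s$. A weak limit point $b$ of the Ces\`aro means of $\lambda^{-n}\M^{*n}(B^*)$ satisfies $\M^*b=\lambda b$ and $\Tr(bB)=\Tr(B^*B)\ne0$. Expanding, we find
$$ \sum_s(bA_s-\lambda A_sb)^*(bA_s-\lambda A_sb)=\M^*(b^*b)-b^*b . $$
The right side has zero trace against $R$. So $bA_s-\lambda A_sb$ annihilates every $h_k$, and $bA_s=\lambda A_sb$ on $W$. In the same way, $b^*A_s=\bar\lambda A_sb^*$.

By Theorem~\ref{irred}, $b^*b$ is a non-zero scalar. Hence $b^n\ne0$ and $\M^*(b^n)=\lambda^nb^n$ for all $n$. Since $W_*$ is dense in $W$, the functionals $\Tr(b^n\,\cdot)$ are non-zero eigenvectors of the dual of the compact operator $\M$ on the trace class of $W_*$. There are only finitely many such eigenvalues $\lambda^n$, so $\lambda^m=1$ for some $m\ge1$.

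Thus $b$ and $b^*$ commute with all $A_w$, $|w|=m$. The maps $F_w$, $|w|=m$, define a generalized Sierpi\'nski carpet with the same $K$, $\E$ and $H$. Theorem~\ref{irred} for that carpet shows that $b$ is a scalar. Therefore $\lambda=1$ and $\Tr B\ne0$. So $1$ is the only eigenvalue of modulus one, and it is simple. This proves \eqref{gap}.

Finally, let $h\in H$. In $\M^n(h\otimes h)=\sum_{|w|=n}A_wh\otimes A_wh$, the terms with interior $w$ belong to $\TT$. The total trace of the other terms tends to $\Gamma(h)(\partial K)=0$. Since $\M$ is a contraction in the trace norm of $H$, \eqref{gap} gives $\M^n(h\otimes h)\to\|h\|^2R$. By linearity and density this extends to all trace class operators, and uniqueness follows. \qed

\subsection{Proofs of Theorems~\ref{thm2} and~\ref{thm3} and of Corollary~\ref{cor}}

Consider a term $\mu_w=(F_w)_*\nu_{B_w}$ of \eqref{atoms}, with $|w|=k$. If $k\le n$, then $T^n_*\mu_w=\nu_{\M^{n-k}B_w}$, and \eqref{gap} applies. If $k>n$, then $T^n_*$ just deletes the first $n$ symbols of $w$. In both cases $\|T^n_*\mu_w-\Tr(B_w)\nu\|_\gamma\le C\gamma^{n-k}\|B_w\|_\TT$. Summing over $w$ gives
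\begin{equation}\label{gapM}
\|T^n_*\mu-\mu(\X)\nu\|_\gamma\le C\gamma^n\|\mu\|_\gamma ,
\end{equation}
which contains the estimate in Theorem~\ref{thm3}. Next, by \eqref{nuB} and \eqref{bounded},
\begin{equation}\label{cyl}
\one_{[w]}\nu=(F_w)_*\nu_{A_wRA_w^*},\qquad\sum_{|w|=k}\|A_wRA_w^*\|_\TT\le C .
\end{equation}
A function with oscillations $O(\beta^n)$ is a uniformly convergent sum $\sum_wc_w\one_{[w]}$ with $c_w=O(\beta^{|w|})$. So it lies in $L^1_\gamma$ when $\beta<\gamma$. This proves Theorem~\ref{thm3}, and with it the first estimate of Corollary~\ref{cor}.

The sum in the second estimate is at most
$$ C\sum_{|v|=k}\|\M^n(A_vRA_v^*)-\nu[v]R\|_\TT\le C'\theta^n , $$
by \eqref{gap} and \eqref{cyl}. Thus $\nu$ is weak Bernoulli, and hence Bernoulli by the theorem of Friedman and Ornstein \cite{FO}.

We turn to Theorem~\ref{thm2}. For $u\in H$, the convergence follows from Theorem~\ref{thm1} and \eqref{nuB}. Since $T^k_*\Gamma(u)=\rho^k\sum_{|w|=k}\Gamma(u\circ F_w)$, it also holds for piecewise harmonic $u$. These are dense in $\F$, and $u\mapsto\Gamma(u)$ is continuous in total variation. So it holds for all $u$.

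If $\Lambda(Z)=0$, then $\nu(T^nZ)=0$ for all $n$, and so $\Gamma(u)(Z)\le(T^n_*\Gamma(u))(T^nZ)\to0$. Conversely, folding gives a function $u\in\F$ with $u\circ F_w=h_k$, and then $(F_w)_*\Gamma(h_k)\ll\Gamma(u)$. So a set that is null for all energy measures is null for $\Lambda$.

Finally, a probability measure $\mu\ll\Lambda$ is a limit in total variation of finite linear combinations of the measures $(F_w)_*(\one_{[v]}\nu)$. These lie in $\MM_\gamma$, so $T^n_*\mu\to\nu$ by \eqref{gapM}. If $\mu$ is invariant, then $\mu=\nu$. \qed

\subsection{Proof of Theorem~\ref{thm5}}

Since $\nu(\partial K)=0$, we can fix an interior word $o$ with $\nu[o]>0$. Let $m$ be any ergodic measure with $m[o]>0$. For $m$-almost every $x$, the first occurrence of $o$ after position $n$ starts at a position $k_n$ with $k_n/n\to1$. Writing $x$ also for the coded point, we have
\begin{equation}\label{balls}
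B(x,l^{-k_n-|o|})\subset F_{x|n}(K\setminus\partial K)\subset B(x,\sqrt d\,l^{-n}).
\end{equation}
At such points, local dimensions can be computed from cylinders.

By the Shannon--McMillan--Breiman theorem, $\nu$ has local dimension $\delta$ almost everywhere, and hence so does each $(F_w)_*\nu$. Since $\Gamma(u)\ll\Lambda$, the measure $\Gamma(u)$ is carried by countably many sets, on each of which it is equivalent to some $(F_w)_*\nu$. The Besicovitch differentiation theorem transfers the local dimension to $\Gamma(u)$.

We have $\delta>0$ because $\nu$ is Bernoulli and has no atoms. If $\delta=d_f$, then $\nu$ is the measure of maximal entropy, which is the normalized Hausdorff measure. This contradicts (E4). \qed

\subsection{Equilibrium states for compact operators}

In this subsection all operators act on $W_*$, and $|A|$ denotes the operator norm there. The $A_s$ are compact on $W_*$. They are also irreducible. Indeed, let $0\ne f\in W_*$, and let $\xi\in W_*$ be orthogonal in $W_*$ to all $A_wf$. Then \eqref{gap}, applied to $f\otimes f$, shows that $\xi$ is orthogonal to all $h_k$. So $\xi=0$.

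Note that $\nu[w]\le C|A_w|^2$, and in particular $A_o\ne0$. For $q>0$ and an invariant probability measure $m$, put
$$ \mathcal P(q)=\lim_{n\to\infty}\frac1n\log\sum_{|w|=n}|A_w|^{2q},\qquad
\chi(m)=\inf_n\frac1n\sum_{|w|=n}m[w]\log|A_w|^2 . $$
The function $\mathcal P$ is finite and convex. The subadditive variational principle \cite{CFH} states that $\mathcal P(q)=\sup_m\{\ent(m)+q\chi(m)\}$. The expression in braces is affine and upper semicontinuous. So the maximizers, the \emph{equilibrium states}, form a non-empty compact convex set whose extreme points are ergodic.

\begin{lemma}\label{eq}
For each $q>0$ there is exactly one equilibrium state $m_q$, and $m_q[o]>0$. The function $\mathcal P$ is continuously differentiable, with $\mathcal P'(q)=\chi(m_q)$.
\end{lemma}

\begin{proof}
Put $t=2q$, and multiply the $A_s$ by a common constant so that $\mathcal P(q)=0$. Then $Z_n=\sum_{|w|=n}|A_w|^t$ is submultiplicative and grows subexponentially.

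\emph{Step 1: gluing.} For each $\eps>0$, there are a constant $C$ and a finite set $\mathcal U$ of words containing $o$ such that, for all words $v,w$ and all symbols $s,s'$,
\begin{equation}\label{glue}
|A_{vs}|^t|A_{s'w}|^t\le C\sum_{u\in\mathcal U}|A_{vuw}|^t+\eps|A_v|^t|A_w|^t .
\end{equation}
To see this, let $f\ne0$. The closed span of the vectors $A_uf$, with $u$ containing $o$, is invariant. It is non-zero by irreducibility, since $A_o\ne0$. So it equals $W_*$.

Consider the pairs $(f,\xi)$ in the unit ball with $\|A_sf\|_*^t\|A_{s'}^*\xi\|_*^t\ge\eps$. By compactness of the operators, they form a weakly compact set, on which the functions $\langle A_uf,\xi\rangle_*$ are weakly continuous. These functions have no common zero there, so finitely many of them have none. Hence, on the whole unit ball,
$$ \|A_sf\|_*^t\|A_{s'}^*\xi\|_*^t\le C\sum_{u\in\mathcal U}|\langle A_uf,\xi\rangle_*|^t+\eps . $$
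Substitute $f=A_va/|A_v|$ and $\xi=A_w^*a'/|A_w|$, and take the supremum over unit vectors $a,a'$. This gives \eqref{glue}, which is trivial when $A_v$ or $A_w$ is zero.

\emph{Step 2: the sums $Z_n$ are bounded.} Summing \eqref{glue} with $\eps=1/(2N^2)$ gives $Z_{n+1}^2\le C'Z_{2n}+Z_n^2/2$. So $Y_n=\max_{k\le n}Z_k$ satisfies $Y_n^2\le ZY_{2n}$ for a constant $Z\ge1$. If $Y_n>Z$ for some $n$, iteration would give exponential growth. Hence $Z_n\le Z$ for all $n$.

\emph{Step 3: typical words carry a definite weight.} Let $m$ be an equilibrium state, and let $\mathcal G\subset S^n$ have measure $a\ge1/2$. By subadditivity and Jensen's inequality,
$$ 0\le\sum_{|w|=n}m[w]\log\frac{|A_w|^t}{m[w]}\le a\log\sum_{w\in\mathcal G}|A_w|^t+\log(2Z). $$
So $\sum_{w\in\mathcal G}|A_w|^t\ge c$, where $c=(2Z)^{-2}$.

\emph{Step 4: uniqueness.} Fix $\eps=c^2/(2N^2Z^2)$ and the corresponding $C$ and $\mathcal U$. Suppose that $m$ and $m'$ are distinct ergodic equilibrium states, say $m[y]\ne m'[y]$. Let $r$ be a large integer, and let $\eta=|m[y]-m'[y]|/(3r)$. Let $\mathcal G(n)$ and $\mathcal G'(n)$ be the sets of words of length $n$ in which the frequency of $y$ is within $\eta$ of $m[y]$ and of $m'[y]$ respectively.

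For $0<k<r$ and large $n$, sum \eqref{glue} over $vs\in\mathcal G((r-k)n)$ and $s'w\in\mathcal G'(kn)$. By Steps 2 and 3,
$$ \frac{c^2}2\le CN^2\sum_{u\in\mathcal U}\sum_{v,w}|A_{vuw}|^t , $$
where $v,w$ run over the words that occur. For fixed $u$, all the words $vuw$ have the same length. Those arising from different $k$ are distinct, as their frequencies of $y$ differ. Summing over $k$ gives $(r-1)c^2/2\le CN^2|\mathcal U|Z$, which is false for large $r$. So the equilibrium state is unique.

Suppose that $m_q[o]=0$. We repeat the argument, with both $\mathcal G$ and $\mathcal G'$ consisting of the words that do not contain $o$. The position of the first occurrence of $o$ in $vuw$ now determines $k$, and we reach the same contradiction.

\emph{Step 5: differentiability.} Return to the original normalization, and let $q_k\to q$. By upper semicontinuity of $\ent$ and $\chi$, every limit point of $m_{q_k}$ is an equilibrium state for $q$, and so equals $m_q$. The sums $\ent(m_{q_k})+q_k\chi(m_{q_k})$ converge to $\mathcal P(q)$, so upper semicontinuity also forces $\chi(m_{q_k})\to\chi(m_q)$. Thus $q\mapsto\chi(m_q)$ is a continuous choice of subgradient of $\mathcal P$.
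\end{proof}

\subsection{Proof of Theorem~\ref{thm6}}

Fix $q>0$, and write $m=m_q$ and $\chi=\chi(m)>-\infty$. We first show that
\begin{equation}\label{exponent}
\lim_{n\to\infty}\frac1n\log\nu[x|n]=\chi\qquad\text{for $m$-almost every }x .
\end{equation}
The upper bound follows from $\nu[w]\le C|A_w|^2$ and the subadditive ergodic theorem.

For the lower bound we use Ruelle's multiplicative ergodic theorem for compact operators on a Hilbert space \cite[Corollary 2.2]{Rue}. It shows that, for almost every $x$, we have $\frac1n\log\|A_{x|n}f\|_*^2\to\chi$ for all $f$ outside a proper closed subspace of $W_*$. Some $h_k$ lies outside this subspace. Put $f_n=A_{x|n}h_k$, and fix $\eps>0$ with $2\eps<e^{\chi/2}$. Since $A_s$ is compact on $H_*$ and the inclusion $H_*\subset H$ is injective, weak compactness gives
$$ \|A_sf\|_*\le C_\eps\|f\|+\eps\|f\|_*,\qquad f\in H_* . $$
Given $\eta>0$, for every large $n$ there is $j\in[n,(1+\eta)n]$ with $\|f_{j+1}\|_*\ge2\eps\|f_j\|_*$, because the growth rate is $e^{\chi/2}$. The $A_s$ are contractions on $H$, so
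$$ \nu[x|n]^{1/2}\ge\|f_n\|\ge\|f_j\|\ge\eps C_\eps^{-1}\|f_j\|_* . $$
Letting $n\to\infty$ and then $\eta\to0$ proves \eqref{exponent}.

By \eqref{exponent} and the Shannon--McMillan--Breiman theorem, the sum $\sum_{|w|=n}\nu[w]^q$ grows at an exponential rate of at least $\ent(m)+q\chi=\mathcal P(q)$. The reverse bound follows from $\nu[w]\le C|A_w|^2$. Thus $\tau=-\mathcal P/\log l$, and $\tau$ is continuously differentiable by Lemma~\ref{eq}. In particular $\mathcal P(1)=0$. Since $\ent(\nu)+\chi(\nu)\ge0$, we get $m_1=\nu$ and $\tau'(1)=\delta$.

Let $\alpha=\tau'(q)=-\chi/\log l$, and let $E_\alpha$ be the set of points where $\nu$ has local dimension $\alpha$. Since $m[o]>0$, \eqref{balls} and \eqref{exponent} show that the image of $m$ in $K$ is carried by $E_\alpha$. By \eqref{balls} again, this image has local dimension $\ent(m)/\log l=q\alpha-\tau(q)$ almost everywhere. So $\dim_HE_\alpha\ge q\alpha-\tau(q)$.

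Conversely, let $\eps>0$. For $x\in E_\alpha$ and all large $n$, the ball $B(x,l^{-n})$ meets a level $n$ cell of measure at least $l^{-n(\alpha+\eps)}$. For large $n$, there are at most $l^{n(q(\alpha+\eps)-\tau(q)+\eps)}$ such cells. Covering $E_\alpha$ by their neighbourhoods, and letting $\eps\to0$, gives $\dim_HE_\alpha\le q\alpha-\tau(q)$. \qed

\end{document}
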